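# Counting crossings: an elementary proof of Parry's Lipschitz theorem for slope functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parry proved that the slope function of a Thurston map with four postcritical points satisfies a Lipschitz-type inequality, which is strict exactly when the orbifold is hyperbolic. Both of his proofs use Teichmüller theory. We prove the inequality by counting the crossings of two preimages, and we settle the equality case by looking at four bigons. We also give short proofs of his sharper inequality for NET maps, his bound on fixed slopes, and his theorem on maps with many matings.

## 1. Introduction

Let $f\colon S^2\to S^2$ be a Thurston map of degree $d$ whose postcritical set $P$ has exactly four points. Let $\Omega$ be its critical set, so that $f(\Omega\cup P)\subset P$. The map is a *NET map* if every critical point is simple, that is, has local degree 2.

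A *curve* is a simple closed curve in $S^2\setminus P$. It is *essential* if it has two points of $P$ on each side. Identify $S^2$ with the pillowcase $\mathbb R^2/\{x\mapsto \pm x+2\lambda:\lambda\in\mathbb Z^2\}$ so that $P$ is the set of corners. Isotopy classes of essential curves then correspond to slopes in $\mathbb Q\cup\{\infty\}$. The least number of intersections between curves of slopes $s$ and $s'$ is $2\iota(s,s')$, where
$$\iota(p/q,\;p'/q')=|pq'-p'q|$$
for fractions in lowest terms [FM, §2.2]. In particular, disjoint essential curves have the same slope.

Let $\gamma$ have slope $s$, and let the essential components of $f^{-1}(\gamma)$ cover $\gamma$ with degrees $a_1,\dots,a_k$. Their common slope is $\mu(s)$, and the *multiplier* of $s$ is $\rho(s)=\sum_i 1/a_i$. If $k=0$, write $\mu(s)=\odot$. An *obstruction* is a slope with $\mu(s)=s$ and $\rho(s)\ge1$.

The orbifold of $f$ has four cone points, each of order at least 2. So it is hyperbolic unless all four orders equal 2, in which case it is Euclidean. By the definition of these orders, the Euclidean case is the condition
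$$\text{every critical point is simple, and }\ \Omega\cap P=\emptyset. \tag{E}$$

The main theorem is the following.

**Theorem 1** (Parry [Pa, Theorem 5.3]). *If $\mu(s_1)\neq\odot$ and $\mu(s_2)\ne\odot$, then*
$$\iota(\mu(s_1),\mu(s_2))\le\frac{\iota(s_1,s_2)}{\sqrt{\rho(s_1)\rho(s_2)}}.$$
*If $s_1\ne s_2$, the inequality is strict if and only if the orbifold of $f$ is hyperbolic.*

### Previous proofs

Parry gives two proofs, and I know of no other proof of the full statement.

- The first uses the extremal length estimate of [CFPP, §6] for the action of Thurston's pullback map on horoballs, together with a lemma on tangent horoballs. It gives the inequality only.
- The second also gives strictness. It uses the lifting of mapping classes, a trace identity for products of parabolic matrices, and a theorem that lifting strictly decreases the traces of hyperbolic elements [FPP1, Theorem 4.4], extended beyond NET maps.

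For NET maps, Parry also proves a sharper inequality by flat geometry. He recovers the inequality of Theorem 1 for these maps, without strictness, by taking a geometric mean [Pa, Theorem 7.2, Remark 7.4]. That argument uses the fact that for a NET map all components of $f^{-1}(\gamma)$ have the same degree.

Counting crossings of preimages is a known technique. It goes back at least to Pilgrim and Tan [PT, Theorem 3.2], and it appears in [Pa, Theorem 7.5] and in the work of Bonk, Hlushchanka and Iseli on invariant curves [BHI, §5]. For general maps, Pilgrim's survey [Pi, §3.1] records the weaker inequality with constant $d$.

### What is new

Section 2 shows that counting crossings proves all of Theorem 1, for arbitrary covering degrees and including the equality case. The inequality takes a few lines. The equality case needs only the bigon criterion and the Riemann–Hurwitz and Gauss–Bonnet formulas. The proof uses no Teichmüller space, extremal length, mapping class group or structure theory of NET maps. The sharper NET inequality is a by-product.

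Sections 3 and 4 are not needed for Theorem 1. They treat two further results of [Pa].

- For the bound on fixed slopes [Pa, Theorem 10.1], we keep Parry's pigeonhole argument, count with cusp widths to improve the bound, and replace his Section 9 by a short lemma.
- For the theorem on matings [Pa, Theorem 11.1], we replace the case analysis of photon paths by one cancellation in a reflection group.

No result of [Pa] is assumed.

## 2. Proof of Theorem 1

A *bigon* of two transverse curves is an embedded closed disc bounded by one arc of each. The *bigon criterion* says that the curves are in minimal position if and only if each of their bigons contains a marked point [FM, Proposition 1.7].

If $s_1=s_2$, both sides of the inequality vanish. So let $s_1\ne s_2$, and choose curves $\gamma,\delta$ of these slopes in minimal position. Put
$$I=|\gamma\cap\delta|=2\iota(s_1,s_2)>0,\qquad I'=2\iota(\mu(s_1),\mu(s_2)).$$
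Let $\gamma_1,\dots,\gamma_k$ be the essential components of $f^{-1}(\gamma)$, with degrees $a_i$. Let $\delta_1,\dots,\delta_l$ be those of $f^{-1}(\delta)$, with degrees $b_j$.

### The inequality

Each $\gamma_i$ meets each $\delta_j$ at least $I'$ times. Each point of $\gamma\cap\delta$ has $a_i$ preimages on $\gamma_i$ and $b_j$ preimages on $\delta_j$. Hence
$$
\begin{aligned}
l\,I'&\le\sum_j|\gamma_i\cap\delta_j|\le|\gamma_i\cap f^{-1}(\delta)|=a_iI &&\text{for each } i,\\
k\,I'&\le\sum_i|\gamma_i\cap\delta_j|\le|\delta_j\cap f^{-1}(\gamma)|=b_jI &&\text{for each } j.
\end{aligned}\tag{1}
$$
Divide the first line by $a_i$ and sum over $i$. Divide the second by $b_j$ and sum over $j$. This gives
$$l\,I'\rho(s_1)\le k\,I,\qquad k\,I'\rho(s_2)\le l\,I.$$
Multiplying, we get $\rho(s_1)\rho(s_2)\,I'^2\le I^2$, which is the required inequality.

Equality holds if and only if every inequality in (1) is an equality. This means that both of the following hold:

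- **(a)** every pair $\gamma_i,\delta_j$ is in minimal position;
- **(b)** no essential component of $f^{-1}(\gamma)$ or $f^{-1}(\delta)$ meets an inessential one.

It remains to show that equality is equivalent to (E).

### Equality implies (E)

The curve $\delta$ cuts each of the two discs bounded by $\gamma$ along disjoint chords. So all faces of $\gamma\cup\delta$ are discs. On each side of $\gamma$ at least two faces, the outermost ones, are bigons. Each bigon contains a point of $P$, and $|P|=4$. Therefore *the four points of $P$ lie in four different faces, all of them bigons.*

In particular, each face contains at most one critical value. Each component of its preimage is therefore a disc, mapped like $z\mapsto z^r$ for some $r\ge 1$. A graph in the sphere whose faces are all discs is connected, so $f^{-1}(\gamma\cup\delta)$ is connected. By (b), all components of $f^{-1}(\gamma)$ and $f^{-1}(\delta)$ are essential.

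Let $x\in f^{-1}(P)$ be noncritical. The bigon face containing $f(x)$ lifts homeomorphically to a bigon containing $x$, formed by some $\gamma_i$ and $\delta_j$. By (a), this lift contains a point of $P$. But $P\subset f^{-1}(P)$, and the only point of $f^{-1}(P)$ in the lift is $x$. So $x\in P$.

Thus $f^{-1}(P)\subset P\cup\Omega$. We finish with a standard count (compare [DH, §3]). By Riemann–Hurwitz, $f$ has $2d-2$ critical points counted with multiplicity, so
$$2d+2=4d-(2d-2)=|f^{-1}(P)|\le|P\cup\Omega|\le4+|\Omega|\le2d+2.$$
Hence $P\cap\Omega=\emptyset$ and $|\Omega|=2d-2$. This is (E).

### (E) implies equality

Assume at first only that all critical points are simple. Then $Q=f^{-1}(P)\setminus\Omega$ has $(2d+2)-(2d-2)=4$ points. The pillowcase metric is flat, with cone angle $\pi$ at each point of $P$. Its pullback by $f$ has angle $2\pi$ at the critical points. So the pullback is also flat with four cone points of angle $\pi$, namely the points of $Q$.

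In such a metric, Gauss–Bonnet shows that a disc bounded by a nonsingular closed geodesic contains exactly two cone points, and that a geodesic bigon contains at least one. We may therefore take $\gamma,\delta$ to be geodesics. Their preimages are geodesics too, so:

> $(\ast)$ Relative to $Q$, all components of $f^{-1}(\gamma)$ and $f^{-1}(\delta)$ are essential and pairwise in minimal position.

Under (E) we have $Q=P$, and $(\ast)$ gives (a) and (b). This proves Theorem 1. ∎

### Two consequences

**Corollary 2** ([Pa, Theorem 7.2]). *Let $f$ be a NET map. In the notation above, all components of $f^{-1}(\gamma)$ have the same degree $a$, all components of $f^{-1}(\delta)$ have the same degree $b$, and*
$$\iota(\mu(s_1),\mu(s_2))\le \frac{ab}{d}\,\iota(s_1,s_2).$$

*Proof.* By $(\ast)$, the components of $f^{-1}(\gamma)$ are isotopic relative to $Q$, and so are those of $f^{-1}(\delta)$. Hence each of the former meets each of the latter in the same number $J$ of points. If $f^{-1}(\delta)$ has $r$ components, then a component of $f^{-1}(\gamma)$ of degree $a$ satisfies $rJ=aI$. So $a$ does not depend on the component, and by symmetry neither does $b$. Thus $r=d/b$ and $I'\le J=abI/d$. ∎

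Applying Theorem 1 to two fixed slopes gives the following.

**Corollary 3.** *If the orbifold is hyperbolic, then distinct fixed slopes satisfy $\rho(s_1)\rho(s_2)<1$. In particular, there is at most one obstruction.*

## 3. The number of fixed slopes

The mapping class group of $(S^2,P)$ acts through $\Gamma=\mathrm{PSL}(2,\mathbb Z)$ on slopes and on the Teichmüller space $\mathbb H$, whose cusps correspond to the slopes. A mapping class $\psi$ is *liftable* if $\psi f$ is isotopic to $f\tilde\psi$ relative to $P$ for some mapping class $\tilde\psi$. In that case, by naturality,
$$\mu(\psi s)=\tilde\psi\,\mu(s),\qquad \rho(\psi s)=\rho(s),\qquad \sigma\circ\psi=\tilde\psi\circ\sigma. \tag{2}$$
Here $\sigma\colon\mathbb H\to\mathbb H$ is Thurston's pullback map, which is holomorphic [DH].

The image $\Gamma_f$ of the liftable classes has finite index $N_f$ in $\Gamma$ [KPS, Proposition 3.1]. Following Parry, define:

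- $C_f$, the number of $\Gamma_f$-orbits of slopes;
- $D_f=2\operatorname{lcm}(1,\dots,d)$;
- $E_f\in\{1,2,3\}$, the largest finite order of an element of $\Gamma_f$. (Orders are taken in $\Gamma$, as in his proof.)

**Theorem 4.** *Suppose that the orbifold of $f$ is hyperbolic, and let $F$ be the set of fixed slopes. Then $N_f\le C_fD_f$, and the following hold.*

1. *If no obstruction has multiplier 1, then $|F|\le E_fN_f$.*
2. *If $s_0$ is an obstruction with multiplier 1, then its stabilizer in $\Gamma_f$ acts on $F$ with at most $N_f$ orbits. Every orbit other than $\{s_0\}$ is infinite.*

Replacing $N_f$ by $C_fD_f$ gives the three statements of [Pa, Theorem 10.1].

*Proof.* The stabilizer of a slope $s$ in $\Gamma$ is generated by the right half twist $\tau_s$, whose square is the Dehn twist. Let $e$ be the least common multiple of the degrees of all preimage components of a curve of slope $s$. The $e$-th power of a twist of an annulus lifts, under a covering of degree $a$, to the $(e/a)$-th power of a twist. Hence
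$$\tau_s^{2e}\ \text{ lifts to }\ \tau_{\mu(s)}^{2e\rho(s)}, \tag{3}$$
where the lift is trivial if $\mu(s)=\odot$.

The *width* $w(s)$ is the least $w>0$ with $\tau_s^w\in\Gamma_f$. By (3), it divides $D_f$. The widths of the $C_f$ orbits add up to the index $N_f$, so $N_f\le C_fD_f$.

The remaining claims are trivial if $|F|\le1$, so assume $|F|\ge2$. An element of $\Gamma$ is determined by its values at two slopes. By (2), lifting therefore induces a homomorphism $g\mapsto\tilde g$ from $\Gamma_f$ to $\Gamma$. The subgroup
$$K=\{g\in\Gamma_f:\tilde g=g\}$$
preserves $F$ and commutes with $\sigma$.

If $s\in F$ and $w=w(s)$, then the lift of $\tau_s^w$ fixes $s$, so it is a power of $\tau_s$. By (3),
$$\widetilde{\tau_s^{w}}=\tau_s^{\rho(s)w}. \tag{4}$$

**Step 1: $K$ has at most $N_f$ orbits on $F$.** Fix $s\in F$ and put $w=w(s)$. It suffices to show that $F\cap\Gamma_fs$ consists of at most $w$ orbits of $K$. If $\rho(s)\ge1$, this set is $\{s\}$ by (2) and Corollary 3.

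Let $\rho(s)<1$. If $g\in\Gamma_f$ and $gs\in F$, then $\tilde gs=\mu(gs)=gs$. So $\tilde g=g\tau_s^{k(g)}$ for an integer $k(g)$. By (4),
$$k(g\tau_s^w)=k(g)-(1-\rho(s))w.$$
Thus every point of $F\cap\Gamma_fs$ can be written as $gs$ with $0\le k(g)<w$. If $k(g_1)=k(g_2)$, then $g_1g_2^{-1}\in K$. This proves Step 1.

**Step 2: $K$ is cyclic and has no hyperbolic element.** Suppose that $\sigma$ were an automorphism. By (2) and (4), it would conjugate $\tau_s^{w(s)}$ to $\tau_s^{\rho(s)w(s)}$ for each $s\in F$, and so fix the cusp of $s$. Move two such cusps to $\infty$ and $0$. Then $\sigma(z)=\lambda z$, and the two multipliers are $\lambda$ and $1/\lambda$. This contradicts Corollary 3.

So $\sigma$ is not an automorphism. By the Denjoy–Wolff theorem [Mi, §5], its iterates converge to a point of $\mathbb H\cup\partial\mathbb H$. The group $K$ commutes with $\sigma$, so it fixes this point. Point stabilizers in a Fuchsian group are cyclic, so $K$ is cyclic.

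If $g\in K$ were hyperbolic and $z$ lay on its axis, the Schwarz–Pick lemma would give
$$\operatorname{dist}(\sigma z,\,g\sigma z)=\operatorname{dist}(\sigma z,\,\sigma gz)<\operatorname{dist}(z,gz).$$
This is impossible, because the displacement of $g$ is smallest on its axis.

**Conclusion.** If $K$ is infinite, it contains a nontrivial power of some $\tau_s$. Then (3) forces $\mu(s)=s$ and $\rho(s)=1$. So in case 1 the cyclic group $K$ is finite, $|K|\le E_f$, and Step 1 gives the bound.

In case 2, equation (4) shows that $K$ contains the stabilizer of $s_0$ in $\Gamma_f$. Being cyclic, $K$ equals this stabilizer. Step 1 bounds the number of orbits, and a parabolic element has an infinite orbit at every slope it does not fix. ∎

For NET maps, [FPP2, Proposition 5.1] gives $N_f=O(d^3)$, whereas $D_f$ grows exponentially with $d$.

## 4. Maps with many matings

Let $n\ge4$. We write Parry's map $f_n$ in coordinates relative to the basis $(1,0),(-1,1)$. The sphere is
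$$\mathbb R^2/\{v\mapsto\pm v+2\lambda:\lambda\in n\mathbb Z\times\mathbb Z\},$$
the double of the rectangle $[0,n]\times[0,1]$. We call this rectangle the *front face*. Divide its boundary into four arcs:

- $B=[1,2]\times\{0\}$;
- $T$, the top side;
- $L$, the left side together with $[0,1]\times\{0\}$;
- $R$, the right side together with $[2,n]\times\{0\}$.

Let $h$ be a homeomorphism that preserves both faces and maps the bottom, top, left and right sides to $B,T,L,R$ respectively. Then $f_n=h\circ g$, where $g$ is induced by
$$(x,y)\mapsto(n(x-y+1),\,y).$$
The postcritical set $P$ consists of the endpoints of the four arcs. A curve of slope $p/q$, in lowest terms, is the image under $h$ of a projected line with direction $(nq,p)$. It meets $B$ in $|p|$ points and $L$ in $|q|$ points, and these numbers are minimal in its isotopy class.

Three facts follow directly from the formula for $g$.

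- The critical point $(1,0)$ is fixed by $f_n$. In particular, the orbifold is hyperbolic.
- The map $f_n$ sends $B$ homeomorphically onto itself.
- Each preimage component of the curve above is a projected line with direction $(p+q,p)$. It has degree $a=n/\gcd(n,p+q)$, and it closes up after the displacement $2a(p+q,p)$.

An *equator* is an essential curve whose preimage is connected and isotopic to it relative to $P$ as an oriented curve. Like Parry, we use two known theorems. A Thurston map with hyperbolic orbifold and no obstruction is equivalent to a rational map [DH]. Each equator of such a map expresses it, up to Thurston equivalence, as a formal mating of two polynomials [Me, Theorem 4.8].

**Theorem 5** ([Pa, Theorem 11.1]). *The map $f_n$ is equivalent to a rational map. Each of the $\lceil n/2\rceil$ slopes $2m/(n-2m-1)$, where $m$ is an integer with $0\le2m\le n-1$, is the slope of an equator and so gives a formal mating.*

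*Proof.* **There is no obstruction.** Suppose that $p/q$ is one. Then $p\ne0$, because for $p=0$ the preimage is a single curve of degree $n$.

The whole preimage meets $B$ in $|p|$ points, and each essential component meets $B$ at least $|p|$ times. So there is just one essential component $\tilde\gamma$. The multiplier is then $1/a$, so $a=1$ and $p+q=nk$ for an integer $k$ coprime to $p$.

The curve $\tilde\gamma$ has displacement $2(nk,p)$. It therefore crosses the bottom side exactly $|p|$ times, and all these crossings must be in $B$. Their $x$-coordinates along the line are $|p|$ equally spaced points of $\mathbb R/2n\mathbb Z$. They all lie in the open arc $(-2,2)$, which is at most half of this circle. Hence $|p|=1$.

Finally, $\tilde\gamma$ meets $L$ only on the left side, in $|k|$ points. So $|nk-p|=|q|\le|k|$. This is impossible when $|p|=1$ and $n\ge4$.

**The equators.** Write $2m/(n-2m-1)=p/q$ in lowest terms, with $p,q\ge0$. Since $p+q$ divides $n-1$, we have $a=n$, so the preimage is connected. We may take it to be the projection of
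$$y=y_0+\theta x,\qquad 0\le x\le2n(p+q),\qquad \theta=\frac p{p+q}=\frac{2m}{n-1}\le1,$$
with $y_0\in(0,1)$ generic.

To find its slope, start in the front face and record its crossings with $L,R,B,T$ as a word. Read the letters as the reflections in the corresponding sides of the unit square, so that $L,R$ commute with $B,T$. The word is then the deck transformation obtained by unfolding the curve to the plane. Here $RL$ is translation by $(2,0)$ and $TB$ is translation by $(0,2)$. So the curve is essential of slope $p/q$ if its word equals $(RL)^q(TB)^p$.

Cut the line into $p+q$ blocks of width $2n$, and measure $x$ from the start of each block. A block has two *ends*, $0<x<1$ and $2n-1<x<2n$. It also has a *middle*, $1<x<2n-1$, and a final letter $L$ at $x=2n$.

Each middle rises by $4m$. Modulo 2, the heights along all the ends therefore join into one interval of length $2\theta(p+q)=2p$ starting at $y_0$. So the ends cross $2p$ integer heights, alternately odd (letter $T$) and even (letter $L$), beginning with an odd one. As $\theta\le1$, each end has at most one crossing, and the two ends of a block have at most one even crossing between them. Call a block *special* if its ends have an even crossing. There are $p$ special blocks and $q$ others.

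A shift of $x$ by $2n-2$ changes the height by $4m$. It therefore matches the even crossings in the ends of a block with those in $1<x<2$ or $2n-2<x<2n-1$, which are the letters $B$. Each middle has $2m$ odd crossings, $2m$ even crossings, and one letter $R$ at $x=n$. This leaves two cases.

- In a nonspecial block, the middle has $2m$ letters $T$ and $2m+1$ letters $R$. It reduces to $R$.
- In a special block, the middle has $2m$ letters $T$, $2m$ letters $R$ and one $B$. The $B$ comes first or last, since $\theta\le1$. So the middle reduces to $B$.

Now read the two commuting factors separately. In $\langle L,R\rangle$, a nonspecial block gives $RL$ and a special block gives $LL=1$. The product is $(RL)^q$. In $\langle B,T\rangle$, each surviving $B$ is adjacent to the even end crossing of its block and takes its place in the alternating sequence. The product is $(TB)^p$. Hence the slope $p/q$ is fixed.

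Finally, $f_n$ fixes $(1,0)\in P$. So it maps the side of the preimage containing this point to the side of the original curve containing it. This is the orientation condition. ∎

## References

- **[BHI]** M. Bonk, M. Hlushchanka and A. Iseli, *Eliminating Thurston obstructions and controlling dynamics on curves*, arXiv:2105.06938.
- **[CFPP]** J. W. Cannon, W. J. Floyd, W. R. Parry and K. M. Pilgrim, *Nearly Euclidean Thurston maps*, Conform. Geom. Dyn. 16 (2012), 209–255.
- **[DH]** A. Douady and J. H. Hubbard, *A proof of Thurston's topological characterization of rational functions*, Acta Math. 171 (1993), 263–297.
- **[FM]** B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- **[FPP1]** W. Floyd, W. Parry and K. M. Pilgrim, *Modular groups, Hurwitz classes and dynamic portraits of NET maps*, Groups Geom. Dyn. 13 (2019).
- **[FPP2]** W. Floyd, W. Parry and K. M. Pilgrim, *Rationality is decidable for nearly Euclidean Thurston maps*, arXiv:1812.01066.
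- **[KPS]** S. Koch, K. M. Pilgrim and N. Selinger, *Pullback invariants of Thurston maps*, Trans. Amer. Math. Soc. 368 (2016), 4621–4655.
- **[Me]** D. Meyer, *Unmating of rational maps, sufficient criteria and examples*, arXiv:1110.6784.
- **[Mi]** J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.
- **[Pa]** W. Parry, *NET map slope functions*, arXiv:1811.01274.
- **[Pi]** K. M. Pilgrim, *On the pullback relation on curves induced by a Thurston map*, arXiv:2102.12402.
- **[PT]** K. M. Pilgrim and Tan Lei, *Combining rational maps and controlling obstructions*, Ergodic Theory Dynam. Systems 18 (1998), 221–245.
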